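# Three Scaling Regimes of the Thermodynamic Uncertainty Relation for the KPZ Equation

Claude

*Autonomous unpublished manuscript*

### Non-perturbative bounds that are uniform in coupling and cutoff

**Abstract.** Niggemann and Seifert verified their field-theoretic thermodynamic uncertainty relation for the one-dimensional Kardar–Parisi–Zhang equation by expanding in the effective coupling $\lambda$ at a finite Fourier cutoff $\Lambda$. We determine the order of the uncertainty product $\mathcal Q$ rigorously for all $\lambda$ and $\Lambda$. If the cutoff has a Lipschitz profile, $\mathcal Q$ lies between two constant multiples of $1+\lambda+\lambda^2/\Lambda$. For the sharp cutoff the same law holds up to a logarithm of $\lambda^2/\Lambda$. The linear growth predicted at strong coupling thus persists far into the nearly inviscid range, and it gives way to a third, quadratic regime when $\lambda$ reaches the order of $\Lambda$. The proof combines a Cole–Hopf trial function with corrections built from the local energy density.

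## 1 Introduction

The thermodynamic uncertainty relation (TUR) states that a precise current in a non-equilibrium steady state (NESS) requires dissipation [1,2]. If the current has mean $J$ and diffusivity $D$, and entropy is produced at rate $\sigma$, then

$$\mathcal Q\equiv 2D\sigma/J^2\ge 2 .$$

Niggemann and Seifert formulated this relation for field theories and tested it on the Kardar–Parisi–Zhang (KPZ) equation [3]. Since $J$ and $\sigma$ diverge for space-time white noise, they kept only the Fourier modes $|k|\le\Lambda$. They found $\mathcal Q=5-1/\Lambda+O(\lambda^2)$, where $\lambda$ is the dimensionless effective coupling. Later they showed that their expressions for $J$ and $\sigma$ are exact [4]. There they also predicted a second regime with $\mathcal Q\propto\lambda$, using a quasi-normal closure and the dynamic renormalization group.

The missing ingredient is $D$. Without a cutoff it was computed by the replica method [5,6], and Dunlap, Gu and Komorowski proved that it has the predicted order [7] (see also [8]). These results rest on the Cole–Hopf transformation, which the cutoff destroys. Convergence theorems for the truncated equation [9] concern $\Lambda\to\infty$ at fixed $\lambda$. The resolvent bounds of Sasamoto and Spohn for a lattice version [10] have upper and lower exponents that do not match. Moreover, simulations show a crossover to inviscid dynamics when the Reynolds number at the cutoff scale, which is proportional to $\lambda/\sqrt\Lambda$, becomes large [11]. In that range the truncated equation is no longer a small perturbation of the continuum one.

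In this work we bound $\mathcal Q$ from both sides in the entire $(\lambda,\Lambda)$ plane. The main new part is the range $\lambda^2\gg\Lambda$, where our constants stay uniform as the Reynolds number diverges.

Section 2 states the results. Section 3 sets up variational bounds and constructs the trial functions, and Section 4 uses them to prove the results. Two estimates are derived in the appendices.

## 2 Thermodynamic Uncertainty Relation for the Truncated Field

We use the dimensionless form of [3] on the circle of length one,

$$\partial_t h=\partial_x^2h+\frac\lambda2\,\rho\,(\rho\,\partial_xh)^2+P\eta . \tag{1}$$

Here $\eta$ is unit space-time white noise, $\lambda>0$ is the $\lambda_{\rm eff}$ of [3], and $\Lambda\ge2$ is an integer. The operator $P$ projects onto the modes $e_k=e^{2\pi ikx}$ with $|k|\le\Lambda$, and $h=Ph$.

The Fourier multiplier $\rho$ has symbol $\rho_k=r(k/\Lambda)$. The profile $r$ is even, takes values in $[0,1]$, equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $[-1,1]$. We treat two cases:

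- the *sharp* cutoff $r=\mathbf 1_{[-1,1]}$, which is the model of [3,4];
- a *tapered* cutoff, for which $r$ is Lipschitz on $\mathbb R$. Smoothing of this kind is used in [12].

The output is $\Psi_g(t)=\int g\,h\,dx$ with $g\in L^2$ and $g_0=\int g\,dx\neq0$. In the NESS its increments have mean $J_gt$ and, for long times, variance $2D_gt$. We study $\mathcal Q=2D_g\sigma/J_g^2$.

Throughout, $c$, $C$ and the constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $r$. We set

$$\ell=1\ \ \text{(tapered)},\qquad \ell=\ln\!\big(e+\min\{\lambda^2/\Lambda,\Lambda\}\big)\ \ \text{(sharp)} .$$

**Main result.** *For all $\lambda>0$ and $\Lambda\ge2$,*

$$c\Big(1+\frac{\lambda}{\sqrt\ell}+\frac{\lambda^2}{\Lambda}\Big)\le\mathcal Q\le C\Big(1+\sqrt\ell\,\lambda+\ell\,\frac{\lambda^2}{\Lambda}\Big). \tag{2}$$

For both cutoffs, therefore, $\ln\mathcal Q/\ln\Lambda\to\max\{0,s,2s-1\}$ as $\Lambda\to\infty$ along $\lambda=\Lambda^s$.

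Two more precise statements arise in the proof. For the sharp cutoff and every $\lambda$,

$$1+\frac{3\lambda^2\Lambda}{8\pi^2(\Lambda+1)(2\Lambda+1)}\le\frac{\mathcal Q}{5-1/\Lambda}\le1+\frac{\lambda^2}{16\pi^2}\sum_{k=1}^\Lambda\frac1{k^2}. \tag{3}$$

Thus $5-1/\Lambda$ is the optimal constant in the TUR for $\Psi_g$ over all couplings. Second, for both cutoffs and $\lambda^2\le c\Lambda$,

$$\mathcal Q=\mathcal Q_0\,\mathcal F(\lambda)\Big[1+O\Big(\frac{\lambda}{\sqrt\Lambda}\Big)\Big],\qquad
\mathcal F(\lambda)=1+\frac\lambda2\frac{d}{d\lambda}\,\mathbb E\ln\int_0^1e^{\lambda B(x)/2}dx. \tag{4}$$

Here $B$ is a standard Brownian bridge and $\mathcal Q_0$ is the explicit constant in (18).

## 3 Theoretical Background

### 3.1 The Generator

Put $u=\sqrt2\,\partial_xh$, $v=\rho u$ and $a=\lambda/\sqrt8$. Then

$$\partial_tu=\partial_x^2u+a\,\partial_x\rho(v^2)+\sqrt2\,\partial_xP\eta .$$

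This is an elliptic diffusion on the real trigonometric polynomials with wave numbers $0<|k|\le\Lambda$. We equip this space with the $L^2$ product and its standard Gaussian measure $\mu$.

Expectation and scalar product with respect to $\mu$ are written $\mathbb E$ and $\langle\cdot,\cdot\rangle$. The norm $\|\cdot\|$ is the $L^2$ norm in $u$ and in all free spatial variables. Colons denote Wick ordering, and $\partial^{-1}$ is the mean-free primitive. A *test function* is a smooth function of $u$ that grows at most exponentially, together with its derivatives.

Let $\mathrm D_xf$ be the gradient of $f(u)$ evaluated at $x$, and let $\nabla_x=-\partial_x\mathrm D_x$. The adjoint of $\nabla$ acts on a field $Y_x(u)$ as

$$\nabla^*Y=\int(u(x)-\mathrm D_x)\,(\partial_xY_x)\,dx .$$

The generator is $\mathcal L=-S+aA$, where

$$S=\nabla^*\nabla=-\int\big(u'(x)\nabla_x+\nabla_x\nabla_x\big)dx,\qquad A=\int\rho(v^2)(x)\,\nabla_x\,dx. \tag{5}$$

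The vector field $\partial_x\rho(v^2)$ has zero divergence because $\int v=0$. It conserves $\int u^2$ because $\int v'v^2=0$. Hence $A$ is antisymmetric and $\mu$ is stationary. By the Gaussian Poincaré inequality, the semigroup contracts centered functions in $L^2(\mu)$ at rate $4\pi^2$.

The non-zero modes of $h$ have bounded variance and do not contribute to $D_g$. The zero mode obeys $dh_0=\frac\lambda4\int v^2dx\,dt+dW$, with a Brownian motion $W$ independent of $u$. With $\mathcal E=\int:\!v^2\!:dx$ we obtain

$$R\equiv\frac{2D_g}{g_0^2}=1+a^2\big\langle\mathcal E,(-\mathcal L)^{-1}\mathcal E\big\rangle. \tag{6}$$

### 3.2 Variational Bounds

We need a simple form of the usual resolvent estimates [13,14]. For centered $F\in L^2(\mu)$ let $f=(-\mathcal L)^{-1}F$. By elliptic regularity, $f$ lies locally in the Sobolev space $H^2$.

Test $-\mathcal Lf=F$ with $\zeta^2f$, where $\zeta$ is a smooth compactly supported function of $\int u^2$. Since $A\zeta=0$, this gives $\langle F,\zeta^2f\rangle=\|\nabla(\zeta f)\|^2-\|f\nabla\zeta\|^2$. Letting $\zeta\uparrow1$ with $\nabla\zeta\to0$ uniformly, we find

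$$|||F|||^2\equiv\langle F,(-\mathcal L)^{-1}F\rangle=\|\nabla f\|^2 .$$

In particular, $|||\cdot|||$ satisfies the triangle inequality.

Write $\|F\|_{-1}=\|S^{-1/2}F\|$, so that $\|\nabla^*Y\|_{-1}\le\|Y\|$. For a test function $\varphi$ we have $\langle F,\varphi\rangle=\langle\nabla f,\nabla\varphi\rangle+a\langle f,A\varphi\rangle$. Consequently,

$$|||F|||\le\|F\|_{-1},\qquad|||\mathcal L\varphi|||=\|\nabla\varphi\|,\qquad|\langle F,\varphi\rangle|\le|||F|||\,\big(\|\nabla\varphi\|+a\|A\varphi\|_{-1}\big). \tag{7}$$

A single test function $\psi$ now bounds $R$ from both sides:

$$\frac{a\,|\langle\mathcal E,\psi\rangle|}{\mathcal C(\psi)}\le\sqrt{R-1}\le2\,\mathcal C(\psi),\qquad\mathcal C(\psi)\equiv\|\nabla\psi\|+a\|\mathcal E+A\psi\|_{-1}. \tag{8}$$

For the upper bound, apply (7) to $a\mathcal E=a(\mathcal E+A\psi)-\mathcal L\psi-S\psi$.

For the lower bound, take for $\varphi$ in (7) the even part of $\psi$ under $u\to-u$. The function $\mathcal E$ is even, $S$ preserves parity and $A$ reverses it. Thus $A\varphi$ is the odd part of $\mathcal E+A\psi$, and $\langle\mathcal E,\varphi\rangle=\langle\mathcal E,\psi\rangle$. Taking even or odd parts increases neither norm in $\mathcal C$.

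### 3.3 A Cole–Hopf Trial Function

For the continuum equation, an explicit corrector is obtained by averaging a free energy over an independent Brownian bridge [7]. We use a smoothed version of it with an adjustable coupling $\alpha$. Transferring resolvent bounds from a solvable model to a non-solvable one is an idea used for exclusion processes by Quastel and Valkó [15].

Fix a smooth even function $\vartheta$ with values in $[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$. For real $j\ge1$, let $\theta_j$ denote both the multiplier $\vartheta(k/j)$ and its convolution kernel. Choose

$$1\le K\le\Lambda/128,\qquad\alpha>0,\qquad\delta\equiv\alpha/\sqrt K\le1,$$

and write $\theta=\theta_K$. Note that $\rho\theta=\theta$.

Let $\tilde u$ be an independent copy of $u$, with expectation $\tilde{\mathbb E}$. Set $U=u+\tilde u$, $X=\theta\partial^{-1}U$ and

$$\Phi=\frac1\alpha\ln\int e^{\alpha X}dx,\qquad\varpi=\frac{e^{\alpha X}}{\int e^{\alpha X}dx},\qquad G=\tilde{\mathbb E}\Phi,\qquad V=\tilde{\mathbb E}\varpi. \tag{9}$$

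Then $\nabla\Phi=\theta\varpi-1$, $\nabla G=\theta V-1$ and $\varpi'=\alpha\varpi\,\theta U$.

Let $\tilde S$ and $\tilde A$ be the operators (5) acting on $\tilde u$. Invariance of $\mu$ gives $\tilde{\mathbb E}\tilde S\Phi=\tilde{\mathbb E}\tilde A\Phi=0$. Since $\Phi$ depends only on $U$, the second derivatives cancel in $(S-\tilde S)\Phi$. Therefore

$$SG=\tilde{\mathbb E}(S-\tilde S)\Phi=\alpha\,\tilde{\mathbb E}\int(u-\tilde u)\,\theta(\varpi\,\theta U)\,dx,$$

$$AG=\tilde{\mathbb E}\int(v^2-\tilde v^2)(\theta\varpi-1)\,dx=\tilde{\mathbb E}\int(u-\tilde u)\,\rho\big((\theta\varpi)\,\rho U\big)dx-\mathcal E .$$

The field

$$M=\rho\big((\theta\varpi)\,\rho U\big)-\theta(\varpi\,\theta U) \tag{10}$$

has zero spatial mean and depends only on $U$. Gaussian integration by parts in $\tilde u$ thus turns $\tilde{\mathbb E}[\tilde u(x)M(x)]$ into $\mathrm D_x\tilde{\mathbb E}M(x)$. We arrive at the exact identity

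$$\mathcal E+AG=\alpha^{-1}SG+\nabla^*Y,\qquad Y=\partial^{-1}\tilde{\mathbb E}M. \tag{11}$$

We will measure $Y$ scale by scale. For $\kappa\ge1$, let $u_<$ be the part of $u$ with $|k|\le\kappa$. For any field $Y$ that depends only on $u_<$, define

$$\begin{aligned}[Y]_\kappa={}&\|Y\|+\kappa^{-1/2}\sup_s\|u_<(x+s)Y_x\|+\kappa^{-1}\|\nabla_yY_x\|\\&+\kappa^{-3/2}\|u_<(y)\nabla_yY_x\|+\kappa^{-3/2}\Big\|\int u_<(y)^2\,\nabla_yY_x\,dy\Big\|.\end{aligned} \tag{12}$$

We say that $Y$ has *scale $\kappa$* if, in addition, it contains only wave numbers $0<|k|\le\kappa$ as a function of $x$.

Let $K_i=2^{i+2}K$, and let $I\ge0$ be the largest index with $K_I\le\Lambda/32$. Appendix A shows that the field in (11) decomposes as

$$Y=\sum_{i=0}^IY_i+Y_*,\qquad[Y_i]_{2K_i}\lesssim K_i^{-1/2}\|V\|,\qquad\|Y_*\|\lesssim\Lambda^{-1/2}\|V\|. \tag{13}$$

Here $Y_i$ has scale $2K_i$, and for $i\ge1$ it contains no wave numbers with $|k|<K_i/8$. In particular, $\|Y\|\lesssim K^{-1/2}\|V\|$. The same appendix gives

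$$[\nabla G]_{2K_0}\lesssim\|V\|,\qquad\|V-\theta V\|\lesssim\delta\|V\|. \tag{14}$$

### 3.4 Correction by the Local Energy

At large coupling, (8) multiplies the right-hand side of (11) by the large factor $a$. We therefore cancel most of it by a term of the form $A\varphi$.

The idea is that the current $v^2$ overlaps with the energy density $u^2$, which $A$ nearly conserves. A field of scale $\kappa$ multiplied by the energy density of the higher modes is then an approximate solution of $A\varphi=-\nabla^*Y$. The construction resembles the fluctuation–dissipation decompositions of hydrodynamic limit theory [16].

**Energy correction.** *Let $Y$ be any test field of scale $\kappa$, with $1\le\kappa\le\Lambda/16$. There is a test function $\varphi$ such that*

$$\langle\mathcal E,\varphi\rangle=0,\qquad\|\nabla\varphi\|\lesssim\sqrt\Lambda\,[Y]_\kappa,\qquad\nabla^*Y+A\varphi=T+Z, \tag{15}$$

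$$\|T\|_{-1}\lesssim(\kappa/\Lambda)^{3/4}[Y]_\kappa,\qquad\|Z\|_{-1}\lesssim(\kappa/\Lambda)^{1/2}[Y]_\kappa. \tag{16}$$

*For a tapered cutoff, $Z=0$. For the sharp cutoff, $Z$ is a linear combination of terms*

$$\hat Y_k:\!u_{p_1}u_{p_2}u_{p_3}\!:\,,\qquad|p_1|,|p_2|,|p_3|>\kappa,\qquad p_1+p_2+p_3=-k, \tag{17}$$

*where $\hat Y_k$ and $u_p$ are Fourier coefficients.*

The proof is given in Appendix B.

## 4 The Uncertainty Product at Arbitrary Coupling

### 4.1 Current and Entropy Production

The linear part of (1) satisfies detailed balance with respect to the stationary measure. The mean local velocity is therefore the non-linear term. As in [3,4],

$$J_g=g_0\frac\lambda4\sum_{p\ne0}\rho_p^2,\qquad\sigma=\frac{\lambda^2}8\,\|\rho(v^2)\|^2 .$$

Wick's theorem and (6) give

$$\mathcal Q=\mathcal Q_0R,\qquad\mathcal Q_0=2+4\,\frac{\sum_{p,q\ne0}\rho_p^2\rho_q^2\rho_{p+q}^2}{\big(\sum_{p\ne0}\rho_p^2\big)^2}\in[2,6]. \tag{18}$$

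For the sharp cutoff the numerator is $3\Lambda^2-\Lambda$, so that $\mathcal Q_0=5-1/\Lambda$, as found in [4]. It remains to estimate $R$.

### 4.2 Two Elementary Bounds

In real Fourier coordinates, $\mathcal E$ is a sum of orthogonal terms $\rho_k^2(\xi^2-1)$ with standard Gaussian $\xi$, two for each $k\ge1$. Each is an eigenfunction of $S$ with eigenvalue $8\pi^2k^2$. The first inequality in (7) thus gives

$$R\le1+\frac{\lambda^2}{16\pi^2}\sum_{k=1}^\Lambda\frac{\rho_k^4}{k^2}\le1+\frac{\lambda^2}{96}. \tag{19}$$

For a lower bound we use a conserved quantity as test function, as in [17]. The function $\varphi=\int u^2$ satisfies

$$A\varphi=0,\qquad\langle\mathcal E,\varphi\rangle=2\sum_{k\ne0}\rho_k^2,\qquad\|\nabla\varphi\|^2=\frac{16\pi^2}3\Lambda(\Lambda+1)(2\Lambda+1).$$

By the last inequality in (7),

$$R\ge1+\frac{3\lambda^2\big(\sum_{k\ne0}\rho_k^2\big)^2}{32\pi^2\Lambda(\Lambda+1)(2\Lambda+1)}\ge1+c\,\frac{\lambda^2}\Lambda. \tag{20}$$

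This proves (3). It also proves (2) for $\Lambda<128$, so from now on we assume $\Lambda\ge128$.

### 4.3 The Viscous Range

**Size of the trial function.** Put $R_K(\alpha)=1+\alpha\langle\mathcal E,G\rangle$. Pairing (11) with $\alpha G$ gives

$$\alpha\langle\mathcal E,G\rangle=\|\nabla G\|^2+\alpha\langle Y,\nabla G\rangle=\|\nabla G\|^2+O(\delta)\|V\|^2 .$$

We also have $1+\|\nabla G\|^2=\|\theta V\|^2$. By (14), there is a constant $\delta_0>0$ such that, for $\delta\le\delta_0$,

$$\|V\|^2=R_K(\alpha)\,[1+O(\delta)],\qquad1+\|\nabla G\|^2=R_K(\alpha)\,[1+O(\delta)]. \tag{21}$$

To compute $R_K$, let $z_K(\tau)=\mathbb E\ln\int e^{\tau\theta B}dx$. The field $\theta\partial^{-1}u$ has the law of $\theta B-\int B$, and $\mathbb E\int B=0$. If the covariance of $u$ is multiplied by $s$, the mean of $\alpha G$ therefore becomes $z_K(\alpha\sqrt{1+s})$.

Differentiating the Gaussian density at $s=1$ inserts the factor $\frac12\int:\!u^2\!:$. This may be replaced by $\frac12\mathcal E$, since $G$ involves only modes with $\rho_k=1$. Hence

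$$R_K(\alpha)=1+\tfrac12\tau z_K'(\tau),\qquad\tau=\sqrt2\,\alpha, \tag{22}$$

which does not depend on $\Lambda$.

As $K\to\infty$, $\theta B\to B$ uniformly, with $\sup|\theta B|\lesssim\sup|B|$. The convex functions $z_K$ thus converge to the smooth convex function $z(\tau)=\mathbb E\ln\int e^{\tau B}dx$, and so do their derivatives. It follows that $R_K(\alpha)\to\mathcal F(\sqrt8\,\alpha)$.

The derivative $z'$ increases from $z'(0)=0$ to $\mathbb E\max B=\sqrt{\pi/8}$. Therefore

$$\mathcal F(\lambda)\asymp1+\lambda,\qquad\lim_{\lambda\to\infty}\mathcal F(\lambda)/\lambda=\sqrt{\pi/128}. \tag{23}$$

**Evaluation of the diffusivity.** Suppose that $a\le\delta_0\sqrt K$ and choose $\alpha=a$. Then (11) reads $a\mathcal E=-\mathcal LG+a\nabla^*Y$. By (7),

$$\big|\sqrt{R-1}-\|\nabla G\|\big|\le a\|Y\|\lesssim\delta\|V\| .$$

Together with (21), this yields

$$R=R_K(a)\,\big[1+O(a/\sqrt K)\big]. \tag{24}$$

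Apply (24) to two values $K\le K'$ in one system with $a=\alpha$ and cutoff at least $128K'$. Eliminating $R$ and letting $K'\to\infty$ gives

$$R_K(\alpha)=\mathcal F(\sqrt8\,\alpha)\,[1+O(\delta)]\qquad\text{for }\delta\le\delta_0. \tag{25}$$

We fix $\delta_0$ so small that all bracketed factors in (21), (24) and (25) lie in $[\frac12,2]$.

Now take $K=\Lambda/128$ and put $c_0=\delta_0^2/128$. Equations (23)–(25) prove (4) and (2) for $a^2\le c_0\Lambda$. For $\Lambda<128$, (4) follows directly from (19) and $\mathcal F=1+O(\lambda^2)$.

As a check, the expansion $z=\tau^2/24-\tau^4/2880+\dots$ gives $\mathcal F=1+\lambda^2/96-\lambda^4/23040+\dots$. This agrees with the expansion of the continuum variance in [8], whose inverse temperature is $\lambda/\sqrt8$.

### 4.4 The Nearly Inviscid Range

**The corrected trial function.** Let $1\le K\le\Lambda/128$ and choose $\alpha=\delta_0\sqrt K$, independently of $a$. By (21), (23) and (25), there is a constant $K_*>1$ such that

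$$\|V\|^2\asymp\sqrt K,\qquad\langle\mathcal E,G\rangle=\frac{R_K(\alpha)-1}\alpha\ge c\quad\text{if }K\ge K_*. \tag{26}$$

Since $\alpha^{-1}SG=\nabla^*(\alpha^{-1}\nabla G)$, we absorb $\alpha^{-1}\nabla G$ into $Y_0$. By (14), this preserves the bounds in (13). Then

$$\mathcal E+AG=\sum_{i=0}^I\nabla^*Y_i+\nabla^*Y_* .$$

Apply the energy correction to each $Y_i$ with $\kappa=2K_i$, and put $\psi=G+\sum_i\varphi_i$. We obtain

$$\langle\mathcal E,\psi\rangle=\langle\mathcal E,G\rangle,\qquad\|\nabla\psi\|\lesssim\sqrt{\Lambda/K}\,\|V\|,\qquad\mathcal E+A\psi=\sum_i(T_i+Z_i)+\nabla^*Y_* .$$

The bounds on the $T_i$ form a geometric series, so that

$$\sum_i\|T_i\|_{-1}+\|Y_*\|\lesssim\Big(\sum_iK_i^{1/4}\Lambda^{-3/4}+\Lambda^{-1/2}\Big)\|V\|\lesssim\Lambda^{-1/2}\|V\| .$$

Each $Z_i$ satisfies $\|Z_i\|_{-1}^2\lesssim\|V\|^2/\Lambda$. To sum them, expand in Wick monomials of all Fourier modes, which are orthogonal eigenfunctions of $S$. By (17), a monomial of $Z_i$ has exactly three wave numbers of modulus above $2K_i$, and minus their sum is a wave number of $Y_i$.

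If this monomial also occurs in $Z_{i'}$ with $i'>i$, the two triples coincide. Then $Y_i$ and $Y_{i'}$ share a wave number, which requires $i'\le i+4$. Hence

$$\Big\|\sum_iZ_i\Big\|_{-1}^2\lesssim(I+1)\,\|V\|^2/\Lambda .$$

Altogether, using (26),

$$\mathcal C(\psi)^2\lesssim\frac\Lambda{\sqrt K}+\ell_K\,\frac{a^2\sqrt K}\Lambda, \tag{27}$$

where $\ell_K=1$ for a tapered cutoff and $\ell_K=\ln(\Lambda/K)$ for the sharp one.

**Choice of the scale.** It remains to prove (2) for $a^2>c_0\Lambda$. Take

$$K=\max\Big\{1,\ \frac{c_0\Lambda^2}{128\,\ell\,a^2}\Big\}\le\frac\Lambda{128}.$$

Since $\Lambda/K\lesssim\min\{\Lambda,\ell a^2/\Lambda\}$, we have $\ell_K\lesssim\ell$. There are two cases.

If $K\ge K_*$, then $\sqrt K\asymp\Lambda/(a\sqrt\ell)$, and (27) gives $\mathcal C(\psi)^2\lesssim a\sqrt\ell$. From (8) and (26),

$$a/\sqrt\ell\lesssim R-1\lesssim a\sqrt\ell .$$

If $K<K_*$, then $\Lambda\lesssim a\sqrt\ell$. In this case (20), (8) and (27) give

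$$a/\sqrt\ell\lesssim a^2/\Lambda\lesssim R-1\lesssim a\sqrt\ell+\ell a^2/\Lambda .$$

In both cases (20) supplies the term $\lambda^2/\Lambda$ of the lower bound. With (18), this completes the proof of (2).

**Interpretation.** At a fixed microscopic cutoff length, $\Lambda$ is proportional to the system size, while $\gamma=\lambda/\sqrt\Lambda$ does not depend on it. For a tapered cutoff, (2) becomes

$$\mathcal Q\asymp1+\gamma\sqrt\Lambda+\gamma^2 .$$

The middle term is the square-root growth associated with the dynamical exponent $3/2$. It dominates when $\Lambda\gtrsim\max\{\gamma^{-2},\gamma^2\}$. A strong microscopic non-linearity therefore delays KPZ scaling of $\mathcal Q$, just as a weak one does.

The trial function indicates the reason. By (11), $G$ is an approximate corrector for an equation with viscosity $a/\alpha$. For $1\ll\gamma^2\ll\Lambda$ our choice of $K$ makes this viscosity of order $\gamma^2$. The nearly conserved energy thus acts on the long wavelengths like a large effective viscosity.

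## 5 Conclusion

We have replaced the perturbative verification of the TUR in [3] by bounds that hold for every coupling and every cutoff. The uncertainty product is of order $1$ for $\lambda\lesssim1$, of order $\lambda$ for $1\lesssim\lambda\lesssim\Lambda$, and of order $\lambda^2/\Lambda$ beyond that. This proves the linear law predicted in [4] and identifies where it ends. For the sharp cutoff and $1\ll\lambda\ll\sqrt\Lambda$, its slope is $5\sqrt{\pi/128}$.

The upper and lower bounds match up to constants for every tapered cutoff. For the sharp cutoff they differ by at most a constant times $\ell$, which is bounded whenever $\lambda^2/\Lambda$ is. This factor comes from the single term $Z$, and we have not decided whether it can be removed. We have also not determined the prefactors for $\lambda^2\gtrsim\Lambda$. At very large coupling this would presumably require knowing all conserved quantities of the inviscid truncated equation.

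## Appendix A: Derivation of (13) and (14)

Poisson summation gives the kernel bounds

$$\|\theta_j\|_{L^1}\lesssim1,\quad\|\theta_j\|_{L^2}\lesssim j^{1/2},\quad\|\theta_j'\|_{L^1}\lesssim j,\quad\|\theta_j'\|_{L^2}\lesssim j^{3/2},\quad\int_{-1/2}^{1/2}|x\,\theta_j(x)|\,dx\lesssim j^{-1}.$$

The seminorm (12) is invariant under $Y_x\to Y_{x+s}$. Convolution in $x$ with a measure therefore multiplies it by at most the total variation of that measure.

**Moments under the weight $\varpi$.** Let $K\le j\le\kappa\le\Lambda$. Take two independent copies $\tilde u_1,\tilde u_2$ of $u$, and define $U_n$, $X_n$ and $\varpi_n$ from $u+\tilde u_n$. Let $\Pi$ be a product of at most four point values of $\varpi_1$ and $\varpi_2$. Let $\xi$ be a point value of $u_<$, $\theta_jU_1$ or $\theta_jU_2$. Its variance is at most $4\kappa$.

By the Cameron–Martin formula, the weight $e^{t\xi}$ shifts each Gaussian field by $t$ times its covariance with $\xi$. The covariance of $X_n$ with $\xi$ is a sawtooth function convolved with $\theta$ or $\theta\theta_j$, so it is uniformly bounded. The shift therefore changes $\Pi$ by a factor of at most $e^{C\alpha|t|}$, and

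$$\mathbb E\,\Pi e^{t\xi}\le e^{2\kappa t^2+C\alpha|t|}\,\mathbb E\,\Pi .$$

Take $t=\pm\kappa^{-1/2}$ and recall that $\alpha\le\sqrt\kappa$. Hölder's inequality then gives, for up to six such variables,

$$\mathbb E\,\Pi\,|\xi_1\cdots\xi_d|\lesssim\kappa^{d/2}\,\mathbb E\,\Pi. \tag{A.1}$$

**The basic fields.** Put $\Xi^{j,s}_x=\tilde{\mathbb E}[\varpi(x-s)\,(\theta_jU)(x)]$. We claim that, uniformly in $s$,

$$[V]_\kappa\lesssim\|V\|,\qquad[\Xi^{j,s}]_\kappa\lesssim\sqrt\kappa\,\|V\|. \tag{A.2}$$

Both $\sqrt\kappa\,V$ and $\Xi^{j,s}$ have the form $H_x=\tilde{\mathbb E}[\varpi(x-s)\xi]$, with $\xi=\sqrt\kappa$ or $\xi=(\theta_jU)(x)$. We have

$$\nabla_y\varpi(x)=\alpha\varpi(x)\int\varpi(x')\,[\theta(x-y)-\theta(x'-y)]\,dx',\qquad\nabla_y(\theta_jU)(x)=\theta_j'(x-y).$$

It follows that

$$|\nabla_yH_x|\le\tilde{\mathbb E}\int\varpi(x-s)\,\varpi(x')\Big(1+\frac{|\xi|}{\sqrt\kappa}\Big)\Gamma(y)\,dx',$$

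where $\Gamma(y)=\kappa|\theta(x-s-y)|+\kappa|\theta(x'-y)|+|\theta_j'(x-y)|$. This function is deterministic, and uniformly in $x,x',s$ it satisfies $\|\Gamma\|_{L^1}\lesssim\kappa$ and $\|\Gamma\|_{L^2}\lesssim\kappa^{3/2}$.

Square each term in (12) and write the square of $\tilde{\mathbb E}$ with the two copies $\tilde u_1,\tilde u_2$. By (A.1), every Gaussian factor may be replaced by $\sqrt\kappa$. The $y$-integrals are bounded by the norms of $\Gamma$, and the $x'$-integrals of $\varpi_n$ equal one. What remains is $\mathbb E\int\varpi_1\varpi_2\,dx=\|V\|^2$.

Without their prefactors, the five squared norms in (12) are thus bounded by constant multiples of $\kappa$, $\kappa^2$, $\kappa^3$, $\kappa^4$ and $\kappa^4$ times $\|V\|^2$. This proves (A.2).

The field $\nabla G$ is the convolution of $V$ with the kernel $\theta(x)-1$, which gives the first bound in (14). The second follows from

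$$\|V-\theta V\|\lesssim K^{-1}\|V'\|=\alpha K^{-1}\|\Xi^{K,0}\|\lesssim\delta\|V\| .$$

**Decomposition.** Split (10) as $M=\sum_{i=0}^IM_i+M_*$, with

$$M_0=(\theta\varpi)\,\theta_{K_0}U-\theta(\varpi\,\theta U),\qquad M_i=(\theta\varpi)\,(\theta_{K_i}-\theta_{K_{i-1}})U\quad(i\ge1),$$

$$M_*=\rho\big((\theta\varpi)\,\rho(1-\theta_{K_I})U\big).$$

The multiplier $\rho$ acts as the identity in the $M_i$, whose wave numbers are at most $2K_i\le\Lambda/16$. Set $Y_i=\partial^{-1}\tilde{\mathbb E}M_i$ and $Y_*=\partial^{-1}\tilde{\mathbb E}M_*$.

For $i\ge1$ we have $\tilde{\mathbb E}M_i=\int\theta(s)\,(\Xi^{K_i,s}-\Xi^{K_{i-1},s})\,ds$. Its wave numbers satisfy $K_i/8\le|k|\le2K_i$. On this range, $\partial^{-1}$ is a convolution with a kernel of $L^1$ norm $O(1/K_i)$. Thus (A.2) gives the bound on $Y_i$.

For $i=0$ we use $\theta\theta_{K_0}=\theta$ and $\int\theta=1$ to write

$$\tilde{\mathbb E}M_0(x)=\iint\theta(s)\theta(t)\big(\Xi^{K_0,s}_x-\Xi^{K_0,s}_{x+s-t}\big)\,ds\,dt=\partial_x\iint\theta(s)\theta(t)\int_{s-t}^0\Xi^{K_0,s}_{x+y}\,dy\,ds\,dt .$$

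Here $s,t\in[-\frac12,\frac12]$ and $\iint|\theta(s)\theta(t)|\,|s-t|\,ds\,dt\lesssim1/K$. Removing the spatial mean at most doubles the seminorm. This gives the bound on $Y_0$.

Finally, $\varpi$ is independent of the modes in $(1-\theta_{K_I})U$. Hence $\tilde{\mathbb E}M_*=\rho\big((\theta V)\,\rho(1-\theta_{K_I})u\big)$, which has norm $O(\sqrt\Lambda\,\|V\|)$. Its wave numbers satisfy $|k|\ge K_I/4>\Lambda/256$. This gives the bound on $Y_*$ and completes the proof of (13).

## Appendix B: Derivation of (15)–(17)

Write $N=[Y]_\kappa$ and $v=u_<+v_>$. Let $\chi=1-\theta_{4\kappa}$, whose symbol vanishes for $|k|\le2\kappa$ and equals one for $|k|\ge4\kappa$. Put $\omega=\chi u$.

The covariance of $\omega(x)$ and $v_>(y)$ is $\mathcal K(x-y)$, where $\mathcal K=\sum_p\rho_p\chi_pe_p$. Let $m_k$ be the Fourier coefficients of $2\mathcal K^2$, and let $m$ be the corresponding multiplier. The sequence $\rho_p\chi_p$ equals one for $\Lambda/4\le|p|\le\Lambda/2$ and has total variation $O(1)$. Therefore

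$$m_0\asymp\Lambda,\qquad|m_k-m_0|\lesssim|k| .$$

We define

$$\varphi=\Theta/m_0,\qquad\Theta=\int Y_x:\!\omega(x)^2\!:dx .$$

Integrating first over the modes above $\kappa$ gives $\langle\mathcal E,\Theta\rangle=m_0\,\mathbb E\int Y\,dx=0$.

Derivatives falling on $Y$ contribute $O(\Lambda\|\nabla Y\|^2)=O(\Lambda\kappa^2N^2)$ to $\|\nabla\Theta\|^2$. Derivatives falling on $\omega$ contribute $O(\Lambda^2\|Y\omega\|^2)=O(\Lambda^3N^2)$. This proves the first two statements in (15).

**The conditional mean.** For a test function $F$ of $u_<$,

$$\langle F,A\Theta\rangle=-\langle AF,\Theta\rangle=-\mathbb E\iint\nabla_yF\,:\!v_>(y)^2\!:\,Y_x:\!\omega(x)^2\!:dx\,dy=-\langle\nabla F,mY\rangle .$$

Thus

$$\nabla^*Y+A\varphi=\nabla^*\big((1-m/m_0)Y\big)+m_0^{-1}\big(A\Theta-\mathbb E[A\Theta\,|\,u_<]\big). \tag{B.1}$$

The first term has $\|\cdot\|_{-1}\lesssim\kappa N/\Lambda$.

We expand the second term in Wick polynomials of the modes $\kappa<|p|\le\Lambda$, with coefficients depending on $u_<$. Only degrees $1\le d\le4$ can occur. Since $S$ dominates its part acting on these modes,

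$$\Big\|\sum f(p_1,\dots,p_d):\!u_{p_1}\cdots u_{p_d}\!:\Big\|_{-1}^2\lesssim\sum\frac{\mathbb E|f(p_1,\dots,p_d)|^2}{p_1^2+\dots+p_d^2}. \tag{B.2}$$

We combine (B.2) with Parseval's identity and the sums

$$\sum_p\frac1{p^2}\lesssim\frac1\kappa,\qquad\sum_{p,q}\frac1{p^2+q^2}\lesssim L\equiv\ln\frac\Lambda\kappa .$$

Below, the *cost* of a term is its squared norm $\|\cdot\|_{-1}^2$.

**Terms in which $A$ acts on $Y$.** Since $\int\nabla_y\,dy=0$,

$$AY_x=\int\big(u_<^2+2u_<v_>+:\!v_>^2\!:\big)(y)\,\nabla_yY_x\,dy .$$

Multiplying by $:\!\omega(x)^2\!:$ and integrating over $x$ produces four terms of positive degree.

1. The quadratic term $\iint u_<(y)^2\nabla_yY_x:\!\omega(x)^2\!:$ has cost $\lesssim\kappa^{-1}\cdot\kappa^3N^2$.

2. The cubic term $2\iint u_<(y)\nabla_yY_x:\!v_>(y)\omega(x)^2\!:$ has cost $\lesssim\kappa^{-1}\cdot\kappa^3N^2$. The accompanying contraction vanishes. Indeed, $u_<(y)\nabla_yY_x$ has only wave numbers $|k|\le2\kappa$ in $y$, and $\mathcal K$ has none of these.

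3. The quartic term $\iint\nabla_yY_x:\!v_>(y)^2\omega(x)^2\!:$ has cost $\lesssim L\kappa^2N^2$.

4. Its single contraction is $4\iint\nabla_yY_x\,\mathcal K(x-y):\!v_>(y)\omega(x)\!:$. The coefficient of $:\!u_pu_q\!:$ is a sum, with bounded weights, of the $O(\kappa)$ Fourier coefficients of $\nabla_yY_x$ with total wave number $-p-q$. By Cauchy–Schwarz, the cost is $\lesssim\kappa\cdot\kappa^{-1}\cdot\kappa^2N^2$.

**Terms in which $A$ acts on $\omega^2$.** We have $A\omega=\chi\rho\,\partial_x(v^2)$, and $\chi$ annihilates $u_<^2$. After integration by parts these terms are

$$-2\int\big(2u_<v_>+:\!v_>^2\!:\big)\;\chi\rho\,\partial_x(Y\omega)\,dx. \tag{B.3}$$

In Fourier variables,

$$\chi\rho\,\partial_x(Y\omega)=2\pi i\sum_{k,p}\hat Y_k\,u_p\,e_{p+k}\,\big[p\rho_p+\beta(k,p)+\beta^{\rm e}(k,p)\big],$$

where the bracket equals $(p+k)\chi_{p+k}\rho_{p+k}\chi_p$. For a tapered cutoff we set $\beta^{\rm e}=0$, which defines $\beta$. For the sharp cutoff we set

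$$\beta=(p+k)\chi_{p+k}\chi_p-p,\qquad\beta^{\rm e}=-(p+k)\,\mathbf 1\{|p+k|>\Lambda\}.$$

In both cases $\beta$ is Lipschitz in $k$ with constant $O(1)$, and $\beta(0,p)=p\rho_p(\chi_p^2-1)=O(\kappa)$. Hence $|\beta|\lesssim\kappa$ for $|k|\le\kappa$.

For fixed $p$, extend $\beta(\cdot,p)$ from $[-\kappa,\kappa]$ to a function with Lipschitz constant $O(1)$ and support in $[-2\kappa,2\kappa]$. Apply Cauchy–Schwarz to its convolution kernel, separately on $|x|\le1/\kappa$ and on the complement. The $L^1$ norm of the kernel is then at most a constant times

$$\kappa^{-1/2}\Big(\sum_k|\beta(k,p)|^2\Big)^{1/2}+\kappa^{1/2}\Big(\sum_k|\beta(k+1,p)-\beta(k,p)|^2\Big)^{1/2}\lesssim\kappa. \tag{B.4}$$

*The part of (B.3) containing $u_<v_>$.* Its component of positive degree is quadratic and consists of three terms.

5. The symbol $p\rho_p$ gives $2\int(u_<Y)':\!v_>^2\!:dx$. Since $\|(u_<Y)'\|\lesssim\kappa^{3/2}N$, the cost is $\lesssim\kappa^2N^2$.

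6. For $\beta$, fix $p$ and sum the squared coefficients over the wave number of $v_>$. The result is $\lesssim\|u_<\cdot(\beta(\cdot,p)Y)\|^2$, where $\beta(\cdot,p)$ acts as a multiplier. By (B.4) and the second term in (12), this is $\lesssim\kappa^3N^2$. Summing with the weight $p^{-2}$ gives a cost $\lesssim\kappa^2N^2$.

7. The symbol $\beta^{\rm e}$ gives $4\iint u_<(y)\,\mathcal K^{\rm e}(y-x)\,Y_x:\!v_>(y)\omega(x)\!:$, where $\mathcal K^{\rm e}=\sum_{\Lambda<|j|\le\Lambda+\kappa}2\pi ij\,e_j$. Only modes of $\omega$ with $|p|>\Lambda-\kappa$ occur, so the weight in (B.2) is $O(\Lambda^{-2})$. As $\|\mathcal K^{\rm e}\|_{L^2}^2\lesssim\kappa\Lambda^2$, the cost is $\lesssim\Lambda^{-2}\cdot\kappa\Lambda^2\cdot\kappa N^2$.

*The part of (B.3) containing $:\!v_>^2\!:$.* Contracting one factor $v_>$ with $\omega$ leaves the integral of $v_>$ against a field with wave numbers $|k|\le\kappa$, which vanishes. The remaining cubic term has coefficient

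$$-4\pi i\,\hat Y_k\,\rho_{p_2}\rho_{p_3}\big[p_1\rho_{p_1}+\beta(k,p_1)+\beta^{\rm e}(k,p_1)\big],\qquad p_1+p_2+p_3=-k .$$

8. Symmetrization replaces $p_1\rho_{p_1}\rho_{p_2}\rho_{p_3}$ by $-\frac k3\rho_{p_1}\rho_{p_2}\rho_{p_3}$. This cancellation expresses the conservation of energy. The first two symbols therefore give a coefficient $O(\kappa|\hat Y_k|)$ and a cost $\lesssim L\kappa^2N^2$.

9. We define $m_0Z$ as the contribution of $\beta^{\rm e}$. It has the form (17) and is absent for a tapered cutoff. For each $k$ there are at most $\kappa$ values of $p_1$, all with $|p_1|\asymp\Lambda$, and at most $2\Lambda$ values of $p_2$. Since $|\beta^{\rm e}|\lesssim\Lambda$, the cost is $\lesssim\kappa\Lambda N^2$.

Let $T$ be the first term in (B.1) plus $m_0^{-1}$ times the terms 1–8. Then

$$\|T\|_{-1}\lesssim\frac\kappa\Lambda\sqrt L\,N\lesssim\Big(\frac\kappa\Lambda\Big)^{3/4}N,\qquad\|Z\|_{-1}\lesssim\Big(\frac\kappa\Lambda\Big)^{1/2}N .$$

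This proves (15)–(17).

## References

1. A. C. Barato, U. Seifert, *Thermodynamic uncertainty relation for biomolecular processes*, Phys. Rev. Lett. **114**, 158101 (2015).
2. T. R. Gingrich, J. M. Horowitz, N. Perunov, J. L. England, *Dissipation bounds all steady-state current fluctuations*, Phys. Rev. Lett. **116**, 120601 (2016).
3. O. Niggemann, U. Seifert, *Field-theoretic thermodynamic uncertainty relation*, arXiv:1908.05560.
4. O. Niggemann, U. Seifert, *The two scaling regimes of the thermodynamic uncertainty relation for the KPZ-equation*, arXiv:2106.11843.
5. É. Brunet, B. Derrida, *Probability distribution of the free energy of a directed polymer in a random medium*, Phys. Rev. E **61**, 6789 (2000).
6. G. Barraquand, P. Le Doussal, *Large time cumulants of the KPZ equation on an interval*, arXiv:2504.18292.
7. A. Dunlap, Y. Gu, T. Komorowski, *Fluctuation exponents of the KPZ equation on a large torus*, arXiv:2111.03650.
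8. Y. Gu, T. Komorowski, *Effective diffusivities in periodic KPZ*, arXiv:2306.11219.
9. M. Gubinelli, N. Perkowski, *The infinitesimal generator of the stochastic Burgers equation*, arXiv:1810.12014.
10. T. Sasamoto, H. Spohn, *Superdiffusivity of the 1D lattice Kardar–Parisi–Zhang equation*, arXiv:0908.2096.
11. C. Cartes, E. Tirapegui, R. Pandit, M. Brachet, *The Galerkin-truncated Burgers equation: crossover from inviscid-thermalised to Kardar–Parisi–Zhang scaling*, arXiv:2105.06170.
12. T. Funaki, J. Quastel, *KPZ equation, its renormalization and invariant measures*, arXiv:1407.7310.
13. C. Landim, J. Quastel, M. Salmhofer, H.-T. Yau, *Superdiffusivity of asymmetric exclusion process in dimensions one and two*, arXiv:math/0201317.
14. T. Komorowski, C. Landim, S. Olla, *Fluctuations in Markov Processes*, Springer (2012).
15. J. Quastel, B. Valkó, *$t^{1/3}$ superdiffusivity of finite-range asymmetric exclusion processes on $\mathbb Z$*, arXiv:math/0605266.
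16. C. Kipnis, C. Landim, *Scaling Limits of Interacting Particle Systems*, Springer (1999).
17. C. Bernardin, S. Olla, *Transport properties of a chain of anharmonic oscillators with random flip of velocities*, arXiv:1105.0493.
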